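\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\DeclareMathOperator{\Rot}{Rot}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\TR}{T_{\IR}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\modi}{{\rm (mod~1)}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theorembodyfont{\rm}
\newtheorem{defi}[theo]{Definition}
\newenvironment{demo}{\medskip\noindent{\it Proof}.}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Rotation set on the graph sigma: a short proof}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The graph sigma is a circle with one segment attached. Ruette proved that the
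rotation set of a degree 1 map of this graph is a finite union of compact
intervals, and that each of its rational points is the rotation number of a
periodic point.

We give a short proof of this theorem, for all $\sigma$-like maps. It shows in
addition that every rotation number which does not come from the circle is
realised by an orbit with bounded deviation.
\end{abstract}

\section{Introduction}

In \cite{AR}, Alsed\`a and Ruette extended rotation theory from the circle to
graphs with one loop. They showed that the rotation numbers of the points of
the loop form a compact interval, whose rational points are realised by
periodic orbits. Points off the loop may have other rotation numbers.
Ruette \cite[Theorem~4.8]{R1} described the whole rotation set for the graph
$\sigma$ and, more generally, for $\sigma$-like maps.

Her proof is an induction along an increasing sequence of invariant subgraphs.
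Each step produces an interval, in which the interior rationals, the
irrationals and the rational endpoints are realised by three different
arguments. A second approach \cite{R2} goes through a countable Markov diagram.
It applies to graphs with several branches, but leaves out finitely many
rationals.

In this paper we need neither the induction nor the diagram. We cut the branch
into small intervals, sort the orbits by the lowest interval they visit, and
attach to each class a compact interval containing its rotation numbers. One
statement, Proposition~\ref{prop:key}, says that every number $\alpha$ in such
an interval is realised by an orbit whose displacement at time $n$ is
$n\alpha+O(1)$. When $\alpha$ is rational, the lowest point of a minimal set
then gives a periodic orbit (Lemma~\ref{lem:periodic}). The main result,
Theorem~\ref{theo:main}, follows at once. We quote only the theorem of
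\cite{AR} on the loop, which is also the starting point of \cite{R1}.

The coding by ordered intervals comes from \cite{R1}, as does the remark that
the lowest interval covers itself when an orbit climbs out of it.
Lemma~\ref{lem:cover} is a form of the positive covering of \cite{AR,R1}.
Alternating two coverings to keep a deviation bounded is standard in rotation
theory (see \cite{MZ}), and obtaining periodic points from recurrent ones is
classical on the interval (see \cite{CH}). Case~2 of
Proposition~\ref{prop:key} is close in spirit to the gluing of words in
$\beta$-shifts \cite{PS} and to the use of one-sided bounds on Birkhoff sums in
ergodic optimization \cite{Mo}.

\section{Definitions and elementary properties}

\subsection{Lifted graphs and rotation numbers}

A \emph{lifted graph} is a connected space $T$ containing a copy of $\IR$,
together with a homeomorphism $x\mapsto x+1$ of $T$ that extends the unit
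translation of $\IR$. The closure of each component of $T\setminus\IR$ must be
a finite graph attached to $\IR$ at exactly one point, and only finitely many
of these graphs may be attached to $[0,1]$. Collapsing each of them to its
point of attachment gives a continuous retraction $r\colon T\to\IR$ with
$r(x+1)=r(x)+1$.

Let $F\colon T\to T$ be continuous and of \emph{degree~1}, that is,
$F(x+1)=F(x)+1$ for all $x$. We denote by $\urho(x)$ and $\orho(x)$ the lower
and upper limits of $\frac1n\big(r(F^n(x))-r(x)\big)$. They do not change when
$x$ is replaced by $F(x)$ or $x+1$. If they agree, their value is the
\emph{rotation number} $\rho(x)$. The sets of values of $\urho$, $\orho$,
$\rho$ on $S\subset T$ are written $\Rot^-_S(F)$, $\Rot^+_S(F)$, $\Rot_S(F)$,
with no subscript when $S=T$. A point $x$ is \emph{periodic} \modi\ if
$F^n(x)=x+m$ for some $n\geq1$ and $m\in\IZ$; then $\rho(x)=m/n$.

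\begin{defi}
Given $\alpha\in\IR$, let $d_n(x)=r(F^n(x))-r(x)-n\alpha$. The point $x$ has
\emph{bounded deviation from $\alpha$} if the sequence $(d_n(x))_{n\geq0}$ is
bounded.
\end{defi}

Such a point has rotation number $\alpha$. The functions $d_n$ are continuous
and satisfy
$$
d_n(x+1)=d_n(x),\qquad d_{k+n}(x)=d_k(x)+d_n(F^k(x)).
$$

\subsection{$\sigma$-like maps}

Let
$$
\TR=\overline{\bigcup_{n\geq0}F^n(\IR)}
\qquad\mbox{and}\qquad
X=\overline{T\setminus\TR}\cap r^{-1}([0,1)).
$$
The set $\TR$ is closed, $F(\TR)\subset\TR=\TR+1$, and
$X+\IZ=\overline{T\setminus\TR}$.

\begin{defi}
The map $F$ is \emph{$\sigma$-like} if $X$ is empty, or if $X$ is an interval
and $X\cap\TR$ consists of one endpoint $o$ of $X$.
\end{defi}

Every degree 1 map on the universal covering of $\sigma$ is $\sigma$-like.
From now on $F$ is $\sigma$-like. Until Theorem~\ref{theo:main} we assume
$X\neq\emptyset$, and we order $X$ so that $o=\min X$. As $X\setminus\{o\}$ is
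connected and misses $\IR$, the retraction $r$ is constant on $X$. So $X$ is a
closed subset of a finite graph, hence compact, and the translates $X+m$ are
disjoint and open in $X+\IZ$. If $x\in X$ and $F^n(x)\in X+m$, then
$d_n(x)=m-n\alpha$. We shall use the compact sets
$$
D_n=\{x\in X\mid F^k(x)\in X+\IZ\mbox{ for }0\leq k\leq n\}
\qquad\mbox{and}\qquad X_\infty=\bigcap_{n\geq0}D_n.
$$

\section{Positive covering}

The following lemma contains all we need about coverings.

\begin{lem}\label{lem:cover}
Let $[a,b]\subset X$ with $F(a)\in\TR$. Suppose that $y+m\in F^n([a,b])$,
where $n\geq1$, $m\in\IZ$ and $y\in X\setminus\{o\}$. Then:
\begin{enumerate}
\item $F^n([a,b]\cap D_n)\supset[o,y]+m$;
\item if $y\geq b$, there exists $z\in[a,b]\cap X_\infty$ such that
$F^n(z)=z+m$.
\end{enumerate}
\end{lem}

\begin{demo}
Take $x\in[a,b]$ with $F^n(x)=y+m$, and let $u$ be the largest point of $[a,x]$
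with $F^n(u)\in\TR$. Then $u<x$. For $k\leq n$ the set $F^k((u,x])$ misses the
invariant set $\TR$, so $[u,x]\subset D_n$. By connectedness, $g=F^n-m$ maps
$[u,x]$ into $X$. Moreover $g(u)=o\leq u$ and $g(x)=y$. The intermediate value
theorem gives (i) and, if $y\geq b\geq x$, a fixed point $z\in[u,x]$ of $g$.
Since $z\in D_n$ and $F^n(z)=z+m$, we have $z\in X_\infty$.
\end{demo}

\section{Study of the rotation set of $F$}

The orbits that enter $\TR$ are described by Theorems 3.1, 3.11, 5.7 and 5.18
of \cite{AR}.

\begin{theo}[Alsed\`a--Ruette]\label{theo:AR}
For every continuous degree 1 map $F$ of a lifted graph, $\Rot_{\IR}(F)$ is a
non empty compact interval, equal to each of $\Rot_{\TR}(F)$,
$\Rot^+_{\TR}(F)$ and $\Rot^-_{\TR}(F)$. Each rational in it is the rotation
number of a periodic \modi\ point of $\TR$.
\end{theo}

\subsection{Partition of $X$}\label{subsec:partition}

\begin{defi}
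Disjoint non empty subintervals $X_1<\cdots<X_N$ of $X$ (not necessarily
closed) and integers $p_1,\ldots,p_N$ form an \emph{adapted family} if every
$x\in X$ with $F(x)\notin\TR$ lies in some $X_i$ and satisfies $F(x)\in X+p_i$.
We allow $N=0$.
\end{defi}

Adapted families exist. Indeed, by uniform continuity, $X$ can be cut into
finitely many intervals on which $r\circ F$ varies by less than $1$, and the
image of each of them meets at most one translate of $X$. The particular family
of \cite[Lemma~4.2]{R1} is also adapted, by its properties (i), (ii) and (v).

We fix any adapted family. For $1\leq i\leq N$, let
$$
K_i=\{x\in X_i\mid\mbox{the orbit of $x$ meets neither $\TR$ nor }
(X_1\cup\cdots\cup X_{i-1})+\IZ\}.
$$
For $x\in K_i$, we write $x_n$ for the integer translate of $F^n(x)$ that lies
in $X$. It belongs to $X_\infty$ and to some $X_h$ with $h\geq i$, and then
$F(x_n)=x_{n+1}+p_h$. In particular $\urho$ and $\orho$ are bounded on $K_i$.
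If $K_i\neq\emptyset$, we let
$$
I_i=\mbox{the smallest compact interval containing }
\{p_i\}\cup\Rot^-_{K_i}(F)\cup\Rot^+_{K_i}(F).
$$
Otherwise we let $I_i=\emptyset$.

\subsection{Periodic \modi\ points associated to bounded deviations}

\begin{lem}\label{lem:periodic}
If some $x\in X_\infty$ has bounded deviation from a rational number $p/q$,
then $X_\infty$ contains a periodic \modi\ point $z$ with $\rho(z)=p/q$.
\end{lem}

\begin{demo}
Let $G=F^q-p$, with $q\geq1$. The points $G^n(x)$, $n\geq1$, lie in finitely
many translates of the compact set $X_\infty$, so their closure contains a
minimal set of $G$. Some integer translate $\Omega$ of this set meets $X$, and
$\Omega\subset X_\infty+\IZ$ is minimal too. Let $w=\min(\Omega\cap X)$. Since
$\Omega\cap X$ is open in $\Omega$, minimality gives $n\geq1$ with
$G^n(w)\in\Omega\cap X$, and thus $G^n(w)\geq w$. If equality holds, take
$z=w$. If not, Lemma~\ref{lem:cover}(ii) gives $z\in[o,w]\cap X_\infty$ with
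$F^{nq}(z)=z+np$.
\end{demo}

\subsection{The rotation interval $I_i$}

\begin{prop}\label{prop:key}
Let $1\leq i\leq N$ and $\alpha\in I_i$. Then some point of $X_\infty$ has
bounded deviation from $\alpha$.
\end{prop}

\begin{demo}
If no orbit starting in $K_i$ leaves $X_i+\IZ$, then $I_i=\{p_i\}$ and every
point of $K_i$ is suitable. We assume that some such orbit leaves $X_i+\IZ$.
It is enough to find a constant $C$ and, for each $L\geq1$, a point
\begin{equation}\label{eq:goal}
z_L\in D_L\quad\mbox{such that}\quad|d_n(z_L)|\leq C\mbox{ for }0\leq n\leq L,
\end{equation}
because any accumulation point of $(z_L)$ is then suitable.

Let $M=\max_X|d_1|$. Let $b=\sup X_i$, let $a$ be the largest point of
$[o,\inf X_i]$ with $F(a)\in\TR$, and put $B=[a,b]\supset X_i$. We have $b>o$
because $K_i\neq\emptyset$. A pair of integers $(n,m)$ with $n\geq1$ is called
a \emph{return} if $F^n(B)$ contains a point $y+m$ with $y\in X$ and $y\geq b$.
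Its \emph{gain} is $m-n\alpha$. Some orbit passes in one step from $X_i$ to a
higher interval \modi, so $(1,p_i)$ is a return. We distinguish two cases
according to the signs of the gains.

\medskip
\textbf{Case 1:} there are two returns, possibly equal, with gains
$\gamma^-\leq0\leq\gamma^+$.\\
We form a sequence of returns $(n_h,m_h)_{h\geq1}$, choosing the one of gain
$\gamma^-$ when the sum of the previous gains is non negative, and the other
one when it is negative. These sums remain in $[\gamma^-,\gamma^+]$. Let
$t_h=n_1+\cdots+n_h$. By Lemma~\ref{lem:cover}(i),
$F^{n_h}(B\cap D_{n_h})\supset B+m_h$. Taking preimages for $h=L,\ldots,1$, we
get $z_L\in B\cap D_{t_L}$ such that
$$
F^{t_h}(z_L)\in B+m_1+\cdots+m_h\quad\mbox{for }0\leq h\leq L.
$$
Thus $d_{t_h}(z_L)\in[\gamma^-,\gamma^+]$ for these $h$. As $t_L\geq L$,
\eqref{eq:goal} holds with $C=\gamma^+-\gamma^-+M\max_h n_h$.

\medskip
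\textbf{Case 2:} all gains are positive, or all are negative.\\
We suppose that they are positive; otherwise, reverse the signs of the $d_n$
and of the gains, and use $\orho$ in place of $\urho$. In particular
$p_i>\alpha$.

Let $j>i$ be the largest index such that some orbit starting in $K_i$ visits
$X_j+\IZ$. There are $c\in X_j$, $n_0\geq1$ and $m_0\in\IZ$ with
$c+m_0\in F^{n_0}(B)$. Then $(n_0,m_0)$ is a return, of gain $\gamma>0$, and
$F^{n_0}(B)\supset[o,c]+m_0$ by Lemma~\ref{lem:cover}(i). Let $C_0=\gamma+2M$.
We claim that
\begin{equation}\label{eq:lower}
d_n(x_k)\geq-C_0\quad\mbox{for all }x\in K_i\mbox{ and }k,n\geq0.
\end{equation}

Fix $x\in K_i$ and put $e_k=d_1(x_k)$, so that $e_k=p_h-\alpha$ when
$x_k\in X_h$. Suppose first that $k\leq l$, $x_k\notin X_j$ and
$x_l\notin X_i$. Then $x_k\leq c$ and $x_l\geq b$. Writing
$F^{l-k}(x_k)=x_l+m$, we get $x_l+m_0+m\in F^{n_0+l-k}(B)$. So
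$(n_0+l-k,m_0+m)$ is a return, and its gain is positive:
\begin{equation}\label{eq:core}
\gamma+e_k+\cdots+e_{l-1}>0\quad\mbox{if }k\leq l,\ x_k\notin X_j
\mbox{ and }x_l\notin X_i.
\end{equation}

To prove \eqref{eq:lower}, we must bound an arbitrary sum $e_k+\cdots+e_l$ from
below. Deleting positive terms at either end decreases the sum, so we may
assume $e_k\leq0$ and $e_l\leq0$. Then $x_l\notin X_i$, because $p_i>\alpha$.
Let $k'\leq k$ be the largest index with $x_{k'}\notin X_j$; it exists since
$x_0\in X_i$. For $k'<n\leq k$ we have $x_n\in X_j$, and hence $e_n=e_k\leq0$.
Therefore
$$
e_k+\cdots+e_l\ \geq\ e_{k'}+\cdots+e_{l-1}-2M\ >\ -\gamma-2M
$$
by \eqref{eq:core}. This proves the claim.

Now let $L\geq1$. Suppose that $d_L(x_k)\geq1$ for all $x\in K_i$ and all
$k\geq0$. Then $d_n(x)\geq\lfloor n/L\rfloor-C_0$, so
$\urho(x)\geq\alpha+1/L$ for all $x\in K_i$. Since $p_i>\alpha$, this
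contradicts $\alpha\in I_i$. Hence some point $z_L=x_k\in X_\infty$ satisfies
$d_L(z_L)<1$. Using \eqref{eq:lower} twice, we get, for $0\leq n\leq L$,
$$
-C_0\leq d_n(z_L)=d_L(x_k)-d_{L-n}(x_{k+n})\leq1+C_0.
$$
So \eqref{eq:goal} holds with $C=C_0+1$.
\end{demo}

\subsection{Rotation set of $F$}

We can now prove the main result. When $X$ is empty we take $N=0$.

\begin{theo}\label{theo:main}
Let $F$ be a $\sigma$-like map on a lifted graph and
$(X_i,p_i)_{1\leq i\leq N}$ an adapted family. Let $I_0=\Rot_{\IR}(F)$, and let
$I_1,\ldots,I_N$ be as in Section~\ref{subsec:partition}. Then:
\begin{enumerate}
\item $I_0=\Rot_{\TR}(F)$ is a non empty compact interval and, for $i\geq1$,
$I_i$ is either empty or a compact interval containing the integer $p_i$;
\item $\Rot(F)=\Rot^+(F)=\Rot^-(F)=I_0\cup\cdots\cup I_N$;
\item for $i\geq1$, every $\alpha\in I_i$ is the rotation number of a point of
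$X_\infty$ with bounded deviation, and this point can be chosen periodic \modi\
if $\alpha\in\IQ$.
\end{enumerate}
In particular, $\Rot(F)$ is compact, it has at most $N+1$ connected components,
and each of its rational points is the rotation number of a periodic \modi\
point.
\end{theo}

\begin{demo}
Theorem~\ref{theo:AR} and the definition of $I_i$ give (i).
Proposition~\ref{prop:key} and Lemma~\ref{lem:periodic} give (iii). Hence
$I_0\cup\cdots\cup I_N\subset\Rot(F)\subset\Rot^\pm(F)$.

Conversely, let $x\in T$. If the orbit of $x$ meets $\TR$, then $\urho(x)$ and
$\orho(x)$ lie in $I_0$. If not, the orbit stays in
$(X_1\cup\cdots\cup X_N)+\IZ$. Let $i$ be the least index such that it visits
$X_i+\IZ$. Then some iterate of $x$ belongs to $K_i+\IZ$, so $\urho(x)$ and
$\orho(x)$ lie in $I_i$. This proves (ii). The last assertion follows, using
Theorem~\ref{theo:AR} for the rationals of $I_0$.
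\end{demo}

Taking the family of \cite[Lemma~4.2]{R1} and discarding the empty intervals,
we obtain \cite[Theorem~4.8]{R1}, including its bound on the number of
intervals. In that family each $X_i$ is compact and $F(\min X_i)\in\TR$. The
next statement therefore also recovers the location of the periodic points
given in \cite[Theorem~4.8$'$]{R1} (where $X_1$ should be read as $X_i$).

\begin{prop}
Suppose that $X_i$ is compact and $F(\min X_i)\in\TR$, and let
$\alpha\in I_i\cap\IQ$. The periodic \modi\ point of
Theorem~\ref{theo:main}(iii) can be chosen in
$Z=\overline{\bigcup_{n\geq0}(F^n(X_i)+\IZ)}$. If $\alpha$ is interior to
$I_i$, it can be chosen in $X_i$.
\end{prop}

\begin{demo}
Here $B=X_i$, so the point constructed in Proposition~\ref{prop:key} lies in
$Z$. The proof of Lemma~\ref{lem:periodic} then gives a periodic \modi\ point
$z\leq w$, with $w$ in the closure of $U=\bigcup_{n\geq1}(F^n(X_i)+\IZ)$. If
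$z=w$, then $z\in Z$. If $z<w$, the set $(z,\max X]$ is a neighbourhood of $w$
in $T$, so it meets $U$, and $z\in U\subset Z$ by Lemma~\ref{lem:cover}(i).

Let $\alpha$ be interior to $I_i$. Case~2 cannot occur, because
\eqref{eq:lower} and $p_i>\alpha$ would give $I_i\subset[\alpha,+\infty)$, and
symmetrically for negative gains. So there are two returns with rational gains
$\gamma^-\leq0\leq\gamma^+$. By Lemma~\ref{lem:cover}(i), a sum of returns is a
return. Adding suitable multiples of these two, we get a return of gain $0$,
and Lemma~\ref{lem:cover}(ii) gives the required point in $X_i\cap X_\infty$.
\end{demo}

\begin{thebibliography}{9}

\bibitem{AR}
Ll.~Alsed\`a and S.~Ruette, Rotation sets for graph maps of degree~1,
\emph{Ann. Inst. Fourier} \textbf{58} (2008), 1233--1294.

\bibitem{CH}
E.~M. Coven and G.~A. Hedlund, $\overline P=\overline R$ for maps of the
interval, \emph{Proc. Amer. Math. Soc.} \textbf{79} (1980), 316--318.

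\bibitem{MZ}
M.~Misiurewicz and K.~Ziemian, Rotation sets and ergodic measures for torus
homeomorphisms, \emph{Fund. Math.} \textbf{137} (1991), 45--52.

\bibitem{Mo}
I.~D. Morris, A sufficient condition for the subordination principle in ergodic
optimization, \emph{Bull. London Math. Soc.} \textbf{39} (2007), 214--220.

\bibitem{PS}
C.-E. Pfister and W.~G. Sullivan, Large deviations estimates for dynamical
systems without the specification property. Application to the $\beta$-shifts,
\emph{Nonlinearity} \textbf{18} (2005), 237--261.

\bibitem{R1}
S.~Ruette, Rotation set for maps of degree 1 on the graph sigma,
\emph{Israel J. Math.} \textbf{184} (2011), 275--299. Statement numbers and
comparisons refer to the version of December 2007, arXiv:0712.3815.

\bibitem{R2}
S.~Ruette, Rotation set for maps of degree 1 on sun graphs, arXiv:1901.01526
(2019).

\end{thebibliography}

\end{document}
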